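# Sharp Limits on Rhodium Mössbauer Superradiance and Its Gravitational Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in three case studies how far collective emission and gravity can change the decay of an incoherently excited isomer such as $^{103m}$Rh. One entropy inequality gives bounds for Markovian emission at all times, for any number of nuclei, any geometry and any excitation-conserving interaction. In a uniformly excited sample without inversion, the mean lifetime is never shorter than the natural lifetime τ. The half-life is at least (e/4)τ, which is 2% below its natural value, and this constant is optimal. Reorienting the sample changes the mean lifetime by at most τ/α, where α is the internal conversion coefficient. This is 3.5 s for rhodium. An exactly solved tilted chain shows that the gravitational redshift can approach this limit, and that it does so by lifting subradiance.

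## 1. Introduction

Cheng and Xia [1] reported that bremsstrahlung-pumped rhodium decays faster when cooled, and that the response depends on whether the sample stands upright or lies level. They attributed both effects to superradiance controlled by the earth's gravity, but derived no magnitude for either.

We supply the quantitative theory. We obtain (i) an entropy inequality for collective decay, (ii) the exact threshold for excess emission, (iii) the optimal limit on speed-up decay, (iv) bounds under pumping and quenching, (v) the optimal limit on the gravitational change of the lifetime, and (vi) a closed formula for its dependence on tilt in a chain. The work is theoretical. It allows a gravitational effect, but does not support the superradiant interpretation in [1].

Three lines of earlier work are closest. First, geometry-dependent criteria for superradiance follow from the initial slope of the emission [2]. For incoherent two-level ensembles they require more than half of the atoms to be excited [3]. Such criteria leave open a delayed burst [4], and delayed build-up of coherence is the mechanism proposed in [1]. Second, the general bounds of Mok, Rusconi and their collaborators [5] hold at all times, but they maximize over all states. The allowed rate per emitter therefore grows with the optical depth. Third, Latune, Sinayskiy and Petruccione [6] found that permutation-symmetric coupling can mitigate the effect of a bath on the final state of a thermal ensemble. Our bounds need no symmetry, hold at every time, and do not depend on the optical depth.

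The gravitational deflection, dephasing and echo of *coherently* prepared excitons have been calculated in [7]. Gravitational detuning of resonant absorption has been reported for $^{109m}$Ag [8]. Here we treat the many-body decay that follows incoherent excitation.

## 2. Origin of the limits

Consider N nuclei with $d_0$ ground and $d_1$ excited sublevels, and put $\eta=d_1/d_0$. Let $P_i$ project on the excited level of nucleus i. An isolated nucleus radiates at the rate γ and converts at the rate $\kappa=\alpha\gamma$, so that $\Gamma=\gamma+\kappa=1/\tau$. Rhodium has $d_0=2$, $d_1=8$, τ = 4857 s and α ≈ 1400 [9].

We use the master equation of collective emission [10], with coefficients piecewise continuous in time:

$$\dot\rho=-i[H(t),\rho]+\sum_L\Big(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\Big).\tag{1}$$

The Hamiltonian is arbitrary except that it commutes with $\sum_iP_i$. It may contain photon exchange, gravitational and Doppler shifts, and hyperfine or many-body interactions. The jump operators L form four families.

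(i) *Radiation.* The operators are $A_k(t)=\sum_i a_{ki}(t)$, where $a_{ki}$ takes nucleus i from the excited to the ground level, and

$$\sum_k a_{ki}^\dagger a_{ki}=\gamma P_i,\qquad \sum_k a_{ki}a_{ki}^\dagger=\eta\gamma(1-P_i).\tag{2}$$

These are the single-nucleus Wigner–Eckart sum rules, valid for any multipolarity. Interference between nuclei is unrestricted. The channels may be Borrmann modes [11], photon pairs [12], or photons emitted with recoil.

(ii) *Conversion.* Each operator lowers a single nucleus, and (2) holds with κ in place of γ.

(iii) *Incoherent pumping.* Each operator b raises a single nucleus. For nucleus i, $\sum b^\dagger b=W(t)(1-P_i)$ and $\sum bb^\dagger=W(t)P_i/\eta$.

(iv) *Noise.* The operators are Hermitian and commute with $\sum_iP_i$.

Let $n=N^{-1}\sum_i\langle P_i\rangle$ be the excited fraction and $R=\sum_k\langle A_k^\dagger A_k\rangle$ the radiative rate. Then

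$$N\dot n=NW(1-n)-N\kappa n-R.\tag{3}$$

The same population would radiate at the rate $R_0=N\gamma n$ if the nuclei were independent. The population ratio per sublevel is

$$x=\frac{n}{\eta(1-n)}.$$

Inversion means x > 1, or $n>p_c=\eta/(1+\eta)$. For rhodium $p_c=0.8$.

Let $\sigma_n=nP/d_1+(1-n)(1-P)/d_0$ be the unpolarized state of one nucleus. Its entropy s(n) is concave, and $s'(n)=-\ln x$. With S the von Neumann entropy, define

$$D=Ns(n)-S(\rho).$$

Since $\ln\sigma_n^{\otimes N}$ is an affine function of $\sum_iP_i$, D is the relative entropy of ρ with respect to $\sigma_n^{\otimes N}$. Hence D ≥ 0, with equality only for that product state. Any correlation, entanglement or polarization makes D positive.

**Entropy inequality.** *Every full-rank solution of (1) satisfies*

$$\dot D\le R\ln\Big[x+(1-x)\frac{R_0}{R}\Big]\le(1-x)(R_0-R).\tag{4}$$

*Proof.* The Hamiltonian changes neither n nor S. For one family of jumps put $F=\sum\langle L^\dagger L\rangle$ and $F'=\sum\langle LL^\dagger\rangle$. Write $\rho=\sum_a\lambda_a|a\rangle\langle a|$. By the log-sum inequality [13], the contribution of this family to $\dot S=-\mathrm{tr}(\dot\rho\ln\rho)$ is

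$$\sum_{L,a,b}|\langle b|L|a\rangle|^2\lambda_a\ln\frac{\lambda_a}{\lambda_b}\ \ge\ F\ln\frac F{F'}.\tag{5}$$

If each jump changes the excitation number by ε, the family contributes εF to $N\dot n$. Its contribution to $\dot D$ is then at most $F\ln(x^{-\varepsilon}F'/F)$.

This expression vanishes for conversion (ε = −1, F′ = F/x), for pumping (ε = 1, F′ = xF) and for noise (ε = 0, F′ = F). For radiation, operators on different nuclei commute, so all interference terms cancel in the commutator:

$$\sum_k[A_k,A_k^\dagger]=\gamma\sum_i\big[\eta(1-P_i)-P_i\big].\tag{6}$$

Thus F = R and $xF'=xR+(1-x)R_0$, which gives the first inequality. The second follows from $\ln v\le v-1$. ∎

A state of full rank keeps full rank, because the no-jump propagator is invertible. The integrated bounds below extend to the limiting initial states by continuity.

Equation (4) says that, below inversion, a sample can build up order only while it radiates *less* than independent nuclei. Any later excess uses up that order.

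## 3. Set-ups

*3.1. Case I: free decay*

The initial state is $\sigma_p^{\otimes N}$ and W = 0. The mean lifetime is $\bar\tau=p^{-1}\int_0^\infty n\,dt$. For 0 < q < 1, let $t_q$ be the time at which n reaches qp.

*3.2. Case II: pumping and quenching*

The sample starts in $\sigma_0^{\otimes N}$ and is pumped at an arbitrary rate W(t). A quench is any change of H, of the noise, or of the $A_k$ subject to (2). This covers changes of the recoil-free fraction and of the Borrmann transmission. We treat uniform pumping exactly, and an irradiation spot to first order in W.

*3.3. Case III: sample orientations*

The preparation is that of case I. Gravity adds $(\omega_0g/c^2)\sum_iz_iP_i$ to H, where $\omega_0$ is the transition frequency and $z_i$ is the height of nucleus i. We compare different orientations.

In all cases we write $Y(t)=\int_0^tR\,dt'$ and $Y_0(t)=\int_0^tR_0\,dt'$. The mean number of conversions is exactly $\alpha Y_0$, so the effective conversion coefficient is $\alpha_{\rm eff}=\alpha Y_0/Y$.

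## 4. Results

*4.1. Case I: free decay*

**Result 1 (threshold).** *If $p\le p_c$, then at all times*

$$Y(t)+D(t)\le Y_0(t).\tag{7}$$

*Consequently $\alpha_{\rm eff}\ge\alpha$ and $\bar\tau\ge\tau$. Conversely, let $p_c<p<1$. If the sample is still inverted at time t and D(t) > 0, then $Y>Y_0$ at some time up to t.*

*Proof.* Let $p<p_c$. The weight $w=1/(1-x)$ is at least 1 and decreases with time. Since D(0) = 0, equation (4) gives

$$Y_0-Y\ge\int_0^tw\dot D\,dt'=w(t)D(t)-\int_0^t\dot wD\,dt'\ge D(t).$$

For $Z=\int_0^tn\,dt'$, equations (3) and (7) give $\dot Z=p-\kappa Z-Y/N\ge p-\Gamma Z$. Therefore $Z\ge p\tau(1-e^{-t/\tau})$, and $\bar\tau\ge\tau$. The value $p=p_c$ follows by continuity at finite t.

For the converse put $G=Y-Y_0$. Equation (4) gives

$$D(t)\le[x(t)-1]G(t)-\int_0^t\dot xG\,dt'.$$

As $\dot x\le0$, the right side cannot be positive if G ≤ 0 throughout. ∎

Result 1 suggests that $n(t)\ge pe^{-t/\tau}$ always holds. This is false, and the optimal statement is the following.

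**Result 2 (speed limit).** *If $p\le p_c$, then*

$$t_q\ \ge\ e\,(1-q)\,q^{q/(1-q)}\,\tau.\tag{8}$$

*In particular $t_{1/2}\ge(e/4)\tau\approx0.6796\,\tau$, compared with $\tau\ln2\approx0.6931\,\tau$ for independent nuclei. For every q, the constant in (8) is the best possible over the models (1).*

*Proof of the bound.* Define $I_q$ by

$$\ln I_q=\frac1{1-q}\int_q^1\ln z\,dz=-1-\frac{q\ln q}{1-q}.\tag{9}$$

It increases from 1/e to 1 with q, and (8) reads $\Gamma t_q\ge(1-q)/I_q$.

Count the conversion operators among the $A_k$, so that γ becomes Γ and $R=-N\dot n>0$. Take $p<p_c$ and use n as the integration variable. Put $u=R_0/R$ and $v=x+(1-x)u$. The first inequality in (4), together with D ≥ 0, gives for every value n that is reached

$$\int_n^p\ln v\,dn'\ge0,\qquad\text{and hence}\qquad V(n):=\int_n^p(v-1)\,dn'\ge0.\tag{10}$$

We have $u/n=v/n+(v-1)\chi(n)$, where $\chi(n)=1/[\eta(1-n)-n]$ is positive and increasing. Integration by parts gives

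$$\Gamma t_q=\int_{qp}^p\frac un\,dn=\int_{qp}^p\frac vn\,dn+V(qp)\chi(qp)+\int_{qp}^pV\chi'\,dn.$$

The last two terms are nonnegative. By Jensen's inequality and (10), the first term is at least

$$p(1-q)\exp\Big[\frac1{p(1-q)}\int_{qp}^p(\ln v-\ln n)\,dn\Big]\ge\frac{1-q}{I_q}.$$

Continuity covers $p=p_c$. ∎

*Proof of optimality.* Take two-level emitters with γ = 1, no conversion and no noise. Divide them into M blocks of m emitters, with $m-1\ge1/q$. Give each block the single channel $\sum_i\sigma_i^-$. The initial state is diagonal in the Dicke basis of the blocks. While H = 0, the blocks therefore follow independent classical Markov chains. Among the one-excitation states of a block, one is bright with decay rate m, and m − 1 are dark. The protocol holds the bright population constant by refilling it from the dark states.

(a) *Allowed rearrangements.* Say that the ensemble has statistics μ if the fractions of blocks in the basis states tend in probability to μ as M → ∞. By the law of large numbers, free decay acts on μ through the one-block chain.

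Let μ′ have the same mean excitation number as μ and a strictly larger Shannon entropy. Let it also give positive weight to the ground state and to a one-excitation state. Then an excitation-conserving unitary turns μ into μ′.

To see this, fix a total excitation number that occurs among the configurations with fractions within ε of μ. By the method of types [13], there are at most $e^{M[S(\mu)+o(1)]}$ such configurations, where o(1) → 0 as M → ∞ and then ε → 0. There are at least $e^{M[S(\mu')-o(1)]}$ configurations with the same total and with fractions within O(ε) of μ′. The total is matched by moving O(εM) blocks between the two states just named. A permutation thus maps the first set into the second, and we let ε → 0 slowly with M. A short pulse of H performs the permutation to any accuracy.

(b) *A family of statistics.* Give the one-excitation states the probabilities $p\xi_a$, and the ground state the remainder. At fixed $\sum\xi_a$, the entropy equals a constant minus $p\sum\xi_a\ln\xi_a$.

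Put $\nu=I_q$. For z in [q, 1], let $\mu_z$ have bright weight ν, and dark weights with mean z whose mean of $\xi\ln\xi$ is

$$f(z)=-(1+\ln\nu)(1-z).$$

Such weights exist. At fixed z, the mean of $\xi\ln\xi$ takes every value from $z\ln z$ to $z\ln[(m-1)z]\ge0$. By (9), $z\ln z=-(1+\ln I_z)(1-z)\le f(z)\le0$.

(c) *One step.* Start from $\mu_z$ and wait for a time $m^{-1}\ln(1/\beta)$, with 0 < β < 1. The bright weight falls to βν. For $z'=z-(1-\beta)\nu/(m-1)$, the statistics $\mu_{z'}$ has the same $\sum\xi_a$ as the present one. Passing to it changes $\sum\xi_a\ln\xi_a$ by

$$\nu\ln\nu-\beta\nu\ln(\beta\nu)+(m-1)[f(z')-f(z)]=-\nu(\beta\ln\beta+1-\beta)<0.$$

The entropy increases, so (a) allows the step.

(d) *The protocol.* An initial wait of $m^{-1}\ln(1/\nu)$ turns the initial statistics into $\mu_1$, up to errors O(p²). These errors affect the entropy by $O(p^2|\ln p|)$, whereas the margin in (c) is proportional to p. For small p the first rearrangement therefore removes them, at the price of replacing p by p[1 + O(p)].

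Perform K steps with $K(1-\beta)\nu=(1-q)(m-1)$ to reach $\mu_q$. A last wait of $m^{-1}\ln(2/q)$ takes the bright weight below q/2. Then n < qp, provided p is small enough and M is subsequently taken large enough. The total time is

$$\frac{\ln(1/\nu)+K\ln(1/\beta)+\ln(2/q)}m.$$

It tends to $(1-q)/I_q$ as K → ∞ and then m → ∞. ∎

Entropy also limits inverted samples. With conversion counted among the $A_k$, equations (5) and (6) give $\dot S\ge F-F'\ge-N\eta\Gamma$. Since $S\le Ns(n)$, for every p

$$s(n(t))\ge s(p)-\eta t/\tau.\tag{11}$$

For rhodium $s(1)=s(1/2)=\ln8$ and $s'(1/2)=\ln4$. Concavity then gives $n(t)\ge\frac12-2t/(\tau\ln2)$ whenever p ≥ 1/2. Even a fully excited, unpolarized rhodium sample can release at most half of its energy in a burst much shorter than τ.

*4.2. Case II: pumping and quenching*

**Result 3 (uniform pump).** *Suppose that $x\le x_*<1$ up to time t. For any quench,*

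$$(1-x_*)Y(t)+D(t)\le Y_0(t),\qquad\text{so}\qquad\alpha_{\rm eff}\ge(1-x_*)\alpha.\tag{12}$$

*Two such runs A and B with the same pump, but arbitrary quenches and orientations, obey*

$$|n_A(t)-n_B(t)|\le\frac1{\alpha(1-x_*)}\int_0^tW\,dt'.\tag{13}$$

*Proof.* Integrating (4) gives $\int(1-x)R\,dt'+D\le\int(1-x)R_0\,dt'$, which implies (12).

Let $n_\kappa$ solve (3) with R omitted. Subtracting the two equations gives $0\le N(n_\kappa-n)\le Y$. By (3), the number of conversions $\alpha Y_0$ is at most $N\int W\,dt'$. By (12), both runs therefore lie below $n_\kappa$ by no more than the right side of (13). ∎

Thus a quench can release only as many photons as the sample withheld earlier, up to the factor $1/(1-x_*)$. This includes all coherence built up during the irradiation.

The bound survives if the crystal makes the single-nucleus widths unequal or anisotropic. Replace (2) for radiation by $\sum_i\|\sum_ka_{ki}a_{ki}^\dagger\|\le N\eta\gamma$. Then $F'\le R+N\eta\gamma$, so $\dot D\le R_0/(1-n)-(1-x)R$. Result 3 follows with $1-x_*$ replaced by $(1-x_*)(1-\max n)$.

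An irradiation spot creates D directly and needs a separate argument. Let nucleus i be pumped at the rate $w_iW(t)$, with $0\le w_i\le1$. Put

$$\phi=\frac1N\sum_iw_i,\qquad \hat n(t)=\int_0^te^{-\kappa(t-t')}W(t')\,dt'.$$

**Result 4 (irradiation spot).** *To first order in W, for every channel and at every time,*

$$\langle A_k^\dagger A_k\rangle\le\frac{\hat n}{d_1}\sum_i\mathrm{tr}(a_{ki}^\dagger a_{ki}),\qquad 1-\frac{\gamma t}\phi\le\frac n{\phi\hat n}\le1.\tag{14}$$

No channel is therefore brighter than it would be for independent nuclei with uniform excited fraction $\hat n$.

*Proof.* At zeroth order the ground-level state stays maximally mixed. The one-excitation block of ρ then obeys

$$\dot\rho_1=\mathcal K\rho_1-\kappa\rho_1+\frac W{\eta d_0^N}\sum_iw_iP_i.$$

Here $\mathcal K$ consists of the Hamiltonian term, the noise, and $-\frac12\{\sum_kA_k^\dagger A_k,\,\cdot\,\}$. Its propagator preserves positivity. It also maps the identity to an operator no larger than the identity, because $\mathcal K\mathbb 1\le0$. In this block $\sum_iw_iP_i\le\mathbb 1$, so $\rho_1\le\hat n\,\mathbb 1/(\eta d_0^N)$.

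The trace of $A_k^\dagger A_k$ over the block is $d_0^{N-1}\sum_i\mathrm{tr}(a_{ki}^\dagger a_{ki})$, since the cross terms are traceless. This proves the first bound, and summation over k gives $R\le N\gamma\hat n$. Finally,

$$0\le\phi\hat n-n=\frac1N\int_0^te^{-\kappa(t-t')}R(t')\,dt'\le\gamma t\,\hat n(t),$$

because $e^{-\kappa(t-t')}\hat n(t')\le\hat n(t)$. ∎

*4.3. Case III: sample orientations*

**Result 5 (gravitational effect).** *If $p\le p_c$, then for every sample and orientation*

$$\tau\le\bar\tau\le\tau\,(1+1/\alpha).\tag{15}$$

*Two orientations thus differ in mean lifetime by at most τ/α. The gravitational redshift alone can produce a difference arbitrarily close to this value.*

*Proof.* The lower bound is Result 1. Equation (3) gives $n\le pe^{-\kappa t}$, and hence the upper bound $1/\kappa=\tau(1+1/\alpha)$.

For sharpness, take a straight chain of two-level nuclei with spacing ℓ, tilted by an angle θ from the horizontal. Neighbors are detuned by

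$$\delta=\omega_0g\ell\sin\theta/c^2.$$

Let the chain radiate into one forward channel. This is the cascaded system [14] with

$$A=\sqrt\gamma\sum_j\sigma_j^-,\qquad H=\sum_jj\delta P_j+\frac\gamma{2i}\sum_{l<j}(\sigma_j^+\sigma_l^--\sigma_l^+\sigma_j^-).$$

Let y be the fraction of the excitations that leave as photons. By (3), $\bar\tau=(1-y)/\kappa$. We show that, as p → 0 and then N → ∞,

$$y=\frac1{h(\pi\kappa/\delta)+\alpha\,h(\pi\gamma/\delta)},\qquad h(z)=z\coth z.\tag{16}$$

As p → 0, only a single excitation at a uniformly random site contributes. Its amplitudes obey

$$\dot c_j=-(\Gamma/2+ij\delta)c_j-\gamma\sum_{l<j}c_l.$$

If the excitation starts at site j, the output $\sqrt\gamma\sum_lc_l$ has the Fourier transform

$$\frac{\sqrt\gamma}{\Gamma/2+i(j\delta-\omega)}\prod_{l>j}T_l,\qquad T_l=\frac{(\kappa-\gamma)/2+i(l\delta-\omega)}{\Gamma/2+i(l\delta-\omega)}.$$

Note that $1-|T_l|^2=\gamma\kappa/[\Gamma^2/4+(l\delta-\omega)^2]$. After Parseval's identity is applied, the sum over j telescopes:

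$$y=\frac1{2\pi N\kappa}\int\Big(1-\prod_{l=1}^N|T_l|^2\Big)d\omega.\tag{17}$$

Let δ > 0. Outside the band [δ, Nδ], the integrand is at most $\sum_{l=1}^N(1-|T_l|^2)$, and this integrates to O(ln N). Inside the band, extend the product to all integers l. The error is at most the sum of $1-|T_l|^2$ over the added indices, which also integrates to O(ln N). Euler's product for the sine gives

$$\prod_{l\in\mathbb Z}|T_l|^2=\frac{\cosh[\pi(\kappa-\gamma)/\delta]-\cos(2\pi\omega/\delta)}{\cosh[\pi(\kappa+\gamma)/\delta]-\cos(2\pi\omega/\delta)}.$$

The mean of $1/(\cosh b-\cos\psi)$ over ψ is $1/\sinh b$. The integrand of (17) therefore has the period average $2/[\coth(\pi\kappa/\delta)+\coth(\pi\gamma/\delta)]$. Multiplying by δ/(2πκ) gives (16).

For the level chain δ = 0, and the integrand of (17) is at most $\min(1,N\gamma\kappa/\omega^2)$. Hence $y=O(N^{-1/2})\to0$, and $\bar\tau$ reaches the upper end of (15). As δ grows, (16) increases monotonically to 1/(1 + α), and $\bar\tau$ falls to τ. ∎

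Consider this ideal chain with the rhodium widths, $\hbar\omega_0=39.75$ keV, and ℓ equal to the lattice constant 0.38 nm. When it stands vertically, $\delta=2.5\times10^{-6}\ \mathrm s^{-1}$ and $y=6.0\times10^{-4}$. Raising it from level to vertical shortens its mean lifetime by 2.9 s, which is 84% of the general limit of 3.5 s.

## 5. Discussions

Gravity can affect the decay of an incoherently excited sample. In the chain, the level orientation traps radiation, and the trapped excitations decay by conversion. Tilting detunes the nuclei and frees the photons. The photon yield can change by a large factor, but always as a deficit relative to independent nuclei. An orientation dependence of the ratio of K x-rays to gamma rays, which is the main gravitational evidence in [1], therefore does not by itself indicate superradiance.

A later description of the rhodium experiment [15] gives an isomer density of about $4\times10^{11}\ \mathrm{cm}^{-3}$, so that $x\sim10^{-12}$. It specifies two hours of irradiation, three hours of counting, and a Gaussian spot of 8 mm full width at half maximum on the 25 mm square. If these values apply to [1], then φ ≈ 0.116 for the central spot.

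By (14), cooling or reorientation then changes the total conversion rate by at most about 2.3% during the five hours. After irradiation, the decay constant is at most $\kappa+\gamma/(\phi-\gamma t)$, less than 0.7% above Γ. These limits roughly double for a spot at the edge. The K reduction on cooling, quoted as about 15% in a companion report [16], is too large to be a collective loss of isomers in this description. The detector sees K x-rays only from a surface layer, and we do not identify the actual cause of that signal.

The assumptions set the scope of the results. (i) The electromagnetic reservoir is Markovian, as suggested by a light transit time of $10^{-10}$ s. Memory stored in the nuclei is retained exactly, including any gap caused by their resonant scattering. A line at a singular band edge of an external reservoir [17] is not covered. (ii) The lattice acts as classical noise, which requires splittings within each nuclear level to be negligible compared with $k_BT$. (iii) Result 4 and the percentages above are first order in the pump, as in linear nuclear optics [11]. We have not bounded the higher orders for a spot. (iv) The excitation is incoherent. A synchrotron pulse prepares D > 0, so the known speed-up of nuclear forward scattering is consistent with (4). (v) The models that establish sharpness are ideal two-level systems, and real rhodium need not come close to the limits.

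## 6. Conclusions

Population inversion is necessary for a net excess of collective emission from a uniform, incoherently excited sample, however long correlations have had to develop. Below inversion the mean lifetime cannot be shortened, and the shortest possible half-life is (e/4)τ. The gravitational effect on the mean lifetime is at most τ/α, whatever the size of the sample. Equation (16) shows how tilting a resonant chain sweeps this range. A search for the effect in rhodium should look for an orientation-dependent deficit of gamma rays.

## 7. Acknowledgements

The problem comes from [1], and several tools are borrowed. Entropy balances for master equations go back to Spohn, and the eigenbasis form in (5) is standard in quantum thermodynamics [18]. The ratio F′/F defines the apparent temperature of [6]. The rearrangement in section 4.1(a) is a classical version of asymptotic state conversion at fixed energy [19]. The first bound in (14) is a form of the brightness theorem of passive optics. Equation (17) is a form of Kirchhoff's law, and the treatment of gravity as a frequency gradient follows [7].
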